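\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sI}{\mathsf I}
\newcommand{\sR}{\mathsf R}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Bourgain--Wang solutions]{Uniqueness and classification of Bourgain--Wang solutions for the mass-critical NLS}
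\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass-critical NLS
\[
(i\partial_t+\Delta)u=-|u|^{4/d}u,\qquad d\in\{1,2\}.
\]
Bourgain--Wang solutions blow up as a sum of pseudo-conformal bubbles on a regular background that is flat at the blowup points. They were known to be unique only among solutions approaching this profile at a high polynomial rate \cite{MRS,RSZ}. We prove uniqueness among all finite-energy solutions that approach the profile in $L^2$, with no rate. We also show that every finite-energy solution that concentrates the ground state mass at each of finitely many points, at the pseudo-conformal scale and with a flat residue, is a Bourgain--Wang solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing mass-critical nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
(i\partial_t+\Delta)u=-f(u),\qquad f(u)=|u|^{p-1}u,\qquad p=1+\tfrac4d,
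\end{equation}
on $\R^d$ with $d\in\{1,2\}$. By an \emph{$H^1$ solution} we mean a solution in $C(I;H^1)$. Such solutions conserve the \emph{mass} and the \emph{energy}
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\Big(\tfrac12|\nabla u|^2-\tfrac1{p+1}|u|^{p+1}\Big)dx .
\]
For $d=2$, \eqref{NLS} is the basic model for the self-focusing of a laser beam \cite{SS}.

The \emph{ground state} $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. Fix distinct points $q_1,\dots,q_K\in\R^d$. Given parameters
\[
\sigma=(\omega_j,\alpha_j,\vartheta_j)_{j=1}^K\in\big((0,\infty)\times\R^d\times\R/2\pi\mathbb Z\big)^K,
\]
we set $S_\sigma=\sum_jS_j$, where for $t<0$
\[
S_j(t,x)=(\omega_j|t|)^{-\frac d2}Q\Big(\frac{x-q_j-\alpha_j|t|}{\omega_j|t|}\Big)
\exp\Big(i\vartheta_j+\frac{i}{\omega_j^2|t|}-\frac{i|x-q_j|^2}{4|t|}\Big).
\]
Each \emph{pseudo-conformal bubble} $S_j$ solves \eqref{NLS} and blows up at the point $q_j$ at time $0$.

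Merle \cite{M93} proved that these bubbles are the only $H^1$ solutions of mass $M(Q)$ that blow up at time $0$. He also constructed solutions behaving like a sum of bubbles \cite{M90}. Bourgain and Wang \cite{BW} discovered that a bubble can coexist with a regular background $z$. Here $z$ is the solution of \eqref{NLS} with $z(0)=z^*$, and the \emph{residue} $z^*$ vanishes to high order at the blowup point. The resulting solutions satisfy
\begin{equation}\label{BW}
\lim_{t\uparrow0}\|u(t)-S_\sigma(t)-z^*\|_{L^2}=0 .
\end{equation}
They are basic examples for the mass quantization conjecture of Merle and Rapha\"el \cite{MR}. Merle, Rapha\"el and Szeftel \cite{MRS} showed, for one radial bubble, that they lie on the boundary between scattering and log-log blowup, and proved a conditional uniqueness theorem along the way. The most general result that we know of is due to R\"ockner, Su and Zhang.

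\begin{theorem}[Existence and conditional uniqueness, \cite{RSZ}]\label{Th1}
Suppose that $\alpha_j=0$, and that the $\omega_j$ are close to each other or the $q_j$ are far apart. Suppose that $\|z^*\|_{H^{2m+2+d}}+\|\langle x\rangle z^*\|_{H^1}$ is small and that all derivatives of $z^*$ of order at most $2m$ vanish at each $q_j$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $m\ge5-d$, then there is an $H^1$ solution satisfying \eqref{BW}.
\item If $m\geq10$ and $c>0$ is small, then there is exactly one solution with
\[
\|(u-S_\sigma-z)(t)\|_{L^2}+|t|\,\|\nabla(u-S_\sigma-z)(t)\|_{L^2}\lesssim|t|^{4+c}.
\]
\end{enumerate}
\end{theorem}

For $z^*=0$, Cao, Su and Zhang \cite{CSZ} needed only the rate $|t|^{c}$ in $H^1$; see also C\^ote and Friederich \cite{CF} for multi-solitons. Uniqueness at such low rates with $z^*\ne0$ is posed as a problem in \cite{RSZ}. As explained there, the background produces terms in the localized mass and energy that are linear in the remainder, and these defeat the method of \cite{CSZ}.

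We solve this problem without assuming any rate, and we characterize the solutions without reference to $\sigma$. Throughout the paper we assume that
\begin{equation}\label{flat}
z^*\in H^{10}(\R^d),\quad\text{and its derivatives of order $0,\dots,6$ vanish at each }q_j .
\end{equation}

\begin{theorem}[Uniqueness and classification]\label{Th2}
Let $d\in\{1,2\}$ and assume \eqref{flat}.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $\sigma$ there is exactly one $H^1$ solution $u_\sigma$, defined for small $t<0$, that satisfies \eqref{BW}. It obeys
\begin{equation}\label{rate}
\|u_\sigma(t)-S_\sigma(t)-z(t)\|_{L^2}\lesssim|t|^{3+\frac d2}.
\end{equation}
\item Let $u$ be an $H^1$ solution on an interval $[t_0,0)$ such that
\begin{equation}\label{B1}
\lim_{t\uparrow0}\int\varphi\,|u(t)-z^*|^2\,dx=M(Q)\sum_j\varphi(q_j)
\end{equation}
for all bounded continuous $\varphi$. Suppose that, for some $A>0$ and every $j$,
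\begin{equation}\label{B2}
\limsup_{t\uparrow0}|t|\,\|\nabla u(t)\|_{L^2}<\infty,\qquad
\liminf_{t\uparrow0}\|u(t)\|_{L^2(|x-q_j|\le A|t|)}>0 .
\end{equation}
Then $u=u_\sigma$ for exactly one $\sigma$.
\end{enumerate}
\end{theorem}

Condition \eqref{flat} is weaker than the hypotheses of Theorem~\ref{Th1}(i), so all the solutions constructed there are unique. The residue may be large, and the parameters are arbitrary. Our concern is the case $z^*\neq0$, where to our knowledge the result is new even for one bubble. We make no claim about residues that are not flat or about other blowup rates, and we do not expect the order of vanishing in \eqref{flat} to be optimal.

The \emph{pseudo-conformal transform}
\[
\cC u(s,x)=s^{-\frac d2}e^{\frac{i|x|^2}{4s}}u\big(-\tfrac1s,\tfrac xs\big),\qquad s>0,
\]
preserves \eqref{NLS} and the $L^2$ norm. It maps $z$ to a dispersive wave $Z=\cC z$, and it maps $S_\sigma$ to the sum $R_\sigma$ of the solitons
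\[
R_j(s,x)=\omega_j^{-\frac d2}Q\Big(\frac{x-q_js-\alpha_j}{\omega_j}\Big)
e^{i(\vartheta_j+\omega_j^{-2}s+\frac12q_j\cdot x-\frac14|q_j|^2s)} .
\]
Its inverse maps $\Sigma=\{w\in H^1:xw\in L^2\}$ into $H^1$. Theorem~\ref{Th2} therefore has the following consequence. The corresponding statement in \cite{RSZ} requires $m\ge16$ and the rate $s^{-5-c}$ in $\Sigma$.

\begin{corollary}[Multi-solitons with radiation]
If $v\in C([s_0,\infty);\Sigma)$ solves \eqref{NLS} and $\|(v-R_\sigma-Z)(s)\|_{L^2}\to0$ as $s\to\infty$, then $v=\cC u_\sigma$.
\end{corollary}

\subsection{Strategy of the proof, part I}

We treat $u$ as a threshold solution, since $u-z$ asymptotically carries exactly the mass of $K$ ground states. The scheme comes from the work of Ardila, Ma, Murphy and Zheng \cite{AMMZ} on the mass-energy double critical NLS, which builds on \cite{DM,D23,MMMZ}. One first places the solution near the orbit of the ground state for all time. A modulated virial estimate then bounds a time integral of the distance to the orbit, and this bound freezes the modulation parameters. In \cite{AMMZ} the perturbation of the equation is harmless because it is quadratically small in that distance. Here the background takes the place of the perturbation. There are three obstacles.

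The first is that the bubbles exchange mass, so that no single bubble is at the threshold. We add up their virial functionals, weighted by the squares of the scales. With these weights the linear terms combine into the total mass.

The second is that the total mass contains the pairing of $Z$ with the remainder, which is linear in the remainder. By gauge invariance, its time derivative is quadratic up to terms that are small by flatness. A Strichartz estimate on long time intervals away from the bubbles then shows that the pairing is negligible.

The third is that the virial estimate only shows that the remainder is $o(1/s)$ on average. To go further we correct the mass of each bubble by a quadratic form, so that its derivative becomes cubic. The decay $o(1/s)$ is just enough to exploit this. No information about internal modes or resonances is needed.

\subsection{Strategy of the proof, part II}

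We now split the argument into five propositions.

\begin{definition}[Pseudo-conformal blowup set]
We write $\cB$ for the set of $H^1$ solutions that satisfy \eqref{B1} and \eqref{B2}.
\end{definition}

We work with $v=\cC u$ for large $s$. Put $\cD=\nabla-\frac{ix}{2s}$, and let $g=(\lambda,x_0,\xi,\gamma)$ act unitarily on $L^2$ by
\[
(g\phi)(x)=\lambda^{-\frac d2}e^{i\gamma+i\xi\cdot(x-x_0)}\phi\big(\tfrac{x-x_0}\lambda\big).
\]

\begin{proposition}[Small modulation for all time]\label{P1}
Let $u\in\cB$. For large $s$ there are $C^1$ curves $g_j=(\lambda_j,x_j,\xi_j,\gamma_j)$ satisfying the orthogonality conditions \eqref{orth} and
\begin{equation}\label{par}
\lambda_j(s)\sim1,\qquad|x_j(s)-q_js|\lesssim1,\qquad\xi_j(s)\to\tfrac12q_j,
\end{equation}
such that $\eta=v-Z-\sum_jg_jQ$ obeys
\begin{equation}\label{energy}
\delta(s):=\|\eta(s)\|_{L^2}\to0,\qquad\|\cD\eta(s)\|_{L^2}^2\lesssim\delta(s)+s^{-2}.
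\end{equation}
\end{proposition}

The next two propositions refer to this decomposition.

\begin{proposition}[Decoupling from the background]\label{P2}
If $u\in\cB$, then
\[
\Big|\operatorname{Re}\int Z(s)\,\overline{\eta(s)}\,dx\Big|\lesssim s^{-4}+\int_s^\infty\tau^{-\frac54}\delta(\tau)^2\,d\tau .
\]
\end{proposition}

\begin{proposition}[Modulated virial estimate]\label{P3}
If $u\in\cB$, then $\int^\infty s\,\delta(s)^2\,ds<\infty$.
\end{proposition}

The corrected masses turn this averaged decay into a pointwise rate.

\begin{proposition}[Convergence of the parameters]\label{P4}
If $u\in\cB$, then for some $\sigma$
\begin{equation}\label{fast}
\|(\cC u-R_\sigma-Z)(s)\|_{L^2}\lesssim s^{-3-\frac d2}.
\end{equation}
\end{proposition}

\begin{proposition}[Rapidly converging solutions]\label{P5}
For every $\sigma$, exactly one $H^1$ solution $u=u_\sigma$ satisfies \eqref{fast}.
\end{proposition}

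These results imply Theorem~\ref{Th2}. Indeed, \eqref{fast} is the same as \eqref{rate}, which implies \eqref{BW}. Also, $\|S_\sigma-S_{\sigma'}\|_{L^2}\to0$ only if $\sigma=\sigma'$. Hence Propositions~\ref{P4} and~\ref{P5} give part (ii) and the existence in part (i). Any $H^1$ solution satisfying \eqref{BW} lies in $\cB$, by Lemma~\ref{grad} below. It therefore equals some $u_{\sigma'}$, and necessarily $\sigma'=\sigma$.

\subsection{Organization of the paper}
Section~\ref{S:pre} collects facts about the ground state, the background and the linearized flow. Propositions~\ref{P1}--\ref{P5} are proved in order in Sections~\ref{S:1}--\ref{S:5}. Appendix~\ref{App} constructs the two quadratic forms used in the argument.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the $L^q$ norm and $\ip hk=\operatorname{Re}\int h\bar k$. Operators and spans are real-linear, and $h=h_1+ih_2$ denotes the splitting into real and imaginary parts. We set
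\[
\|h\|_X=\|h\|_2+\|h\|_{2p},\qquad n=4+\tfrac d2,\qquad\theta(s)=s^{-n},\qquad r(s,x)=\min_j|x-q_js|.
\]
The time $s$ is always large. Implicit constants may depend on $z^*$, the $q_j$, $\sigma$ and $u$, but not on time. The letter $c$ denotes small positive constants. We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\section{Preliminaries}\label{S:pre}

\subsection{Variational analysis}
The sharp Gagliardo--Nirenberg inequality \cite{W83} reads
\begin{equation}\label{GN}
\tfrac1{p+1}\|w\|_{p+1}^{p+1}\le\tfrac12\Big(\frac{M(w)}{M(Q)}\Big)^{\frac2d}\|\nabla w\|_2^2 .
\end{equation}
Its optimizing sequences are compact in the following sense.

\begin{lemma}[\cite{HK,Kw}]\label{cpt}
Suppose that $M(w_k)\to M(Q)$, $\|\nabla w_k\|_2=\|\nabla Q\|_2$ and $E(w_k)\to0$. Then $w_k\to Q$ in $H^1$ after suitable translations and phase rotations.
\end{lemma}

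\begin{lemma}\label{grad}
Let $u$ be an $H^1$ solution. If $|t|$ and $\|(u-S_\sigma-z)(t)\|_2$ are small enough, then $\|\nabla u(t)\|_2^2\lesssim|E(u)|+t^{-2}$, with constants independent of $u$.
\end{lemma}

\begin{proof}
Let $w=u-S_\sigma-z$. By \eqref{GN},
\[
\|\nabla u\|_2^2\le2E(u)+C\|u\|_{p+1}^{p+1}\le2E(u)+Ct^{-2}+C\|w\|_2^{4/d}\big(\|\nabla u\|_2^2+t^{-2}\big).\qedhere
\]
\end{proof}

Define
\[
Vh=f'(Q)h=pQ^{p-1}h_1+iQ^{p-1}h_2,\qquad L=1-\Delta-V,\qquad\Lambda=\tfrac d2+y\cdot\nabla .
\]
There is a real, radial, exponentially decaying function $\rho$ with $L\rho=|y|^2Q$, and
\begin{equation}\label{alg}
\begin{gathered}
L(iQ)=0,\qquad L\Lambda Q=-2Q,\qquad L(i|y|^2Q)=-4i\Lambda Q,\\
L\partial_kQ=0,\qquad L(iy_kQ)=-2i\partial_kQ .
\end{gathered}
\end{equation}
Integration by parts gives
\begin{equation}\label{pair}
\ip{\Lambda Q}Q=0,\qquad
\ip{\Lambda Q}{|y|^2Q}=-2\ip Q\rho=-\|yQ\|_2^2,\qquad
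\ip{\partial_kQ}{y_kQ}=-\tfrac12M(Q).
\end{equation}
We introduce the finite sets
\[
\Phi_0=\{|y|^2Q,\ i\rho,\ y_kQ,\ i\partial_kQ\},\qquad\Phi_1=\Phi_0\cup\{Q\},\qquad\Phi=\Phi_1\cup\{i\Lambda Q\}.
\]
By \cite{W85,Kw}, the form $\ip{Lh}h$ is nonnegative on $Q^\perp$, where it vanishes only on the span of $\Lambda Q$, $\partial_kQ$ and $iQ$. With \eqref{pair}, this gives the standard coercivity estimate: for some $c_1\in(0,1)$,
\begin{equation}\label{coer}
\ip{Lh}h\ge c_1\|h\|_{H^1}^2-C\sum_{\phi\in\Phi_1}\ip h\phi^2 .
\end{equation}

Let $\cZ$ be the span of $i\Phi$. By \eqref{pair} and parity, $L^2=\cZ\oplus\Phi^\perp$. We write $\Pi$ and $P=1-\Pi$ for the associated projections onto $\cZ$ and $\Phi^\perp$. Since $L$ maps $i\Phi$ into the span of $\Phi$, both projections commute with $iL$ on $H^2$.

\subsection{The background and Strichartz estimates}
We refer to \cite{Caz} for the local theory and for Strichartz estimates. Since $f$ is a polynomial in $u$ and $\bar u$, we have $\partial_t^kz\in C_tH^{10-2k}$ near $t=0$ for $k\le4$. Thus $z$ has bounded spacetime derivatives up to order four.

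By the equation, each spacetime derivative of order at most three is a polynomial, without constant term, in spatial derivatives of order at most six. It therefore vanishes at $(0,q_j)$. Taylor's formula gives $|z(t,x)|\lesssim(|t|+|x-q_j|)^4$. Hence, for any $c>0$,
\begin{equation}\label{Z}
|Z|\lesssim s^{-\frac d2}\min\Big\{1,\frac{1+r}s\Big\}^4,\qquad|Z|^{p-1}\lesssim s^{-2},\qquad\|e^{-cr}Z\|_{L^2\cap L^\infty}\lesssim\theta .
\end{equation}

Put $E_s(w)=E(e^{-i|x|^2/4s}w)=\frac12\|\cD w\|_2^2-\frac1{p+1}\|w\|_{p+1}^{p+1}$. By scaling and Sobolev embedding,
\begin{equation}\label{Es}
\|\cD\cC u\|_2=s^{-1}\|\nabla u\|_2,\qquad E_s(\cC u)=s^{-2}E(u),\qquad\|w\|_X\lesssim\|w\|_2+\|\cD w\|_2 .
\end{equation}

Let $\mathcal S(J)=L^\infty_sL^2_x\cap L^p_sL_x^{2p}\cap L^{p+1}_{s,x}$ on $J\times\R^d$. The Strichartz estimates give
\begin{equation}\label{Str}
\|w\|_{\mathcal S(J)}\lesssim\min_J\|w\|_2+\|(i\partial_s+\Delta)w\|_{L^1_sL^2_x+L^{(p+1)/p}_{s,x}} .
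\end{equation}
Suppose that $|J|\le2$ and that $w$ is bounded in $X$. Subdividing $J$ and using H\"older's inequality in time, we obtain for any constant $e\geq0$ that
\begin{equation}\label{unit}
\|(i\partial_s+\Delta)w\|_2\lesssim\|w\|_X+e\ \text{ on }J\quad\Longrightarrow\quad\|w\|_{\mathcal S(J)}\lesssim\min_J\|w\|_2+e .
\end{equation}

\subsection{Two quadratic forms}
We call an operator $\cA$ \emph{localized} if it is symmetric and $e^{c\jy}\cA e^{c\jy}$ is bounded from $L^2$ to $H^1$ for some $c>0$. The next two lemmas are proved in Appendix~\ref{App}. The first gives a bounded substitute for the virial operator $-i\Lambda$.

\begin{lemma}[Virial form]\label{LA}
Let $W=2V+y\cdot\nabla V$. There are $c_0,C_0>0$ such that for each $\nu_0>0$ there is a localized operator $\cA$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\|(\cA+i\Lambda)k\|_2\le\nu_0\|k\|_2$ for all $k\in\cZ$.
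\item The form $\cQ(h)=-\ip{\cA h}{iLh}-\frac12\ip{Wh}h$ satisfies $|\cQ(h)|\lesssim\|e^{-c|y|}h\|_2^2$ and
\[
\|h\|_2^2+\cQ(h)\ge c_0\|h\|_2^2-C_0\sum_{\phi\in\Phi_1}\ip h\phi^2 .
\]
\end{enumerate}
\end{lemma}

The second lemma corrects the $L^2$ norm so that the linearized flow conserves it.

\begin{lemma}[Conserved form]\label{LK}
There is a localized operator $\cK$ such that $\cK k=-k$ for $k\in\cZ$ and, for $h\in H^1$,
\begin{gather}
\ip{\cK h}{iLh}=\ip h{iVh},\label{Kid}\\
\|h\|_2^2+\ip{\cK h}h\ge c\|h\|_2^2-C\sum_{\phi\in\Phi}\ip h\phi^2 .\label{Kco}
\end{gather}
\end{lemma}

Lower bounds of this kind can be summed over the bubbles.

\begin{lemma}\label{glue}
Let $\Psi\subset\Phi$ and $c_0\in(0,1)$. Let $\cQ$ be a quadratic form such that $|\cQ(h)|\lesssim\|e^{-c|y|}h\|_2^2$ and
\[
\|h\|_2^2+\cQ(h)\ge c_0\|h\|_2^2-C_0\sum_{\phi\in\Psi}\ip h\phi^2 .
\]
Let the $g_j$ obey \eqref{par}. Then for large $s$ and all $w\in L^2$,
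\[
\|w\|_2^2+\sum_j\cQ(g_j^{-1}w)\ge\tfrac{c_0}2\|w\|_2^2-2C_0\sum_j\sum_{\phi\in\Psi}\ip{g_j^{-1}w}\phi^2 .
\]
\end{lemma}

\begin{proof}
Take disjoint balls $B_j$ with centers $q_js$ and radii comparable to $s$. Apply the hypothesis to $h_j=g_j^{-1}(1_{B_j}w)$ and use $\sum_j\|h_j\|_2^2\le\|w\|_2^2$. Replacing $h_j$ by $g_j^{-1}w$ in $\cQ$ and in the squared inner products costs $O(e^{-cs})\|w\|_2^2$.
\end{proof}

\subsection{Identities in a moving frame}
Let $v=\cC u$, where $u$ is an $H^1$ solution. Let $g(s)$ be a $C^1$ curve, and put $\eps=g^{-1}v-Q$. The chain rule gives
\begin{equation}\label{eps}
\lambda^2\partial_s\eps=-iL\eps+iN(\eps)+\cM(Q+\eps),\qquad N(\eps)=f(Q+\eps)-f(Q)-V\eps .
\end{equation}
Here $\cM=\mu_1\Lambda+\mu_2\cdot\nabla-i\mu_3\cdot y-i\mu_4$, with
\[
\mu_1=\lambda\lambda',\quad\mu_2=\lambda(x_0'-2\xi),\quad\mu_3=\lambda^3\xi',\quad\mu_4=\lambda^2(\gamma'-\xi\cdot x_0'+|\xi|^2)-1 .
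\]
The operator $\cM$ is antisymmetric, and $\cM Q\in\cZ$.

We write $N=N_2+N_3$, where
\[
N_2(\eps)=\tfrac{p-1}2Q^{p-2}\big(p\eps_1^2+\eps_2^2+2i\eps_1\eps_2\big)
\]
and $N_3$ collects the terms of degree $3,\dots,p$. Using $(p-1)Q^{p-2}\Lambda Q=(2+y\cdot\nabla)Q^{p-1}$, one finds
\begin{equation}\label{N2}
\ip{N_2}{\Lambda Q}=\tfrac12\ip{W\eps}\eps,\qquad
\ip{iN_2}Q=-(p-1)\int Q^{p-1}\eps_1\eps_2=-\ip\eps{iV\eps}.
\end{equation}

With polynomial weights, $\eps$ is continuous in $H^1$ and $C^1$ in $H^{-1}$. We may therefore pair \eqref{eps} with $\phi\in\Phi$, or with $\cA\eps$ for a localized $\cA$. The first choice gives
\begin{equation}\label{dphi}
\lambda^2\tfrac d{ds}\ip\eps\phi=\ip\eps{Li\phi}+\ip{\cM Q}\phi-\ip\eps{\cM\phi}+\ip{iN}\phi .
\end{equation}

We define the \emph{corrected mass}
\[
m(\eps)=2\ip\eps Q-\ip{\cK\eps}\eps ,
\]
which is a normal form in the spirit of \cite{Sh}. By \eqref{dphi} and Lemma~\ref{LK},
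\begin{align*}
\lambda^2\tfrac d{ds}\,2\ip\eps Q&=-2\ip\eps{\cM Q}+2\ip{iN}Q,\\
\lambda^2\tfrac d{ds}\ip{\cK\eps}\eps&=-2\ip\eps{\cM Q}-2\ip\eps{iV\eps}+2\ip{\cK\eps}{iN+\cM\eps}.
\end{align*}
By \eqref{N2}, the quadratic terms cancel in the difference:
\begin{equation}\label{dm}
\lambda^2\tfrac d{ds}m(\eps)=2\ip{iN_3}Q-2\ip{\cK\eps}{iN}+2\ip{\cM\cK\eps}\eps .
\end{equation}

Finally, let $\|h\|_\loc=\|e^{-c_*|y|}h\|_X$, where $c_*>0$ is small compared with the decay rates of $\Phi$, $\cA$ and $\cK$. By H\"older's inequality, each term of degree $k$ in $\eps$ on the right of \eqref{dphi} or \eqref{dm} is a $k$-linear form bounded with respect to $\|\cdot\|_\loc$. Terms containing $\cM$ carry an extra factor $|\mu|$. The same holds with $\cA$ in place of $\cK$.

\section{Small modulation for all time}\label{S:1}

We first prove Proposition~\ref{P1} and then derive the modulation equations.

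\begin{proof}[Proof of Proposition~\ref{P1}]
\textbf{Step 1.} Take fixed smooth cutoffs $0\le\varphi_j\le1$ with disjoint compact supports and $\varphi_j=1$ near $q_j$. Let $w_j=\varphi_j(u-z)$. By \eqref{B1},
\[
M(w_j)\to M(Q),\qquad\Big\|u-z-\sum_jw_j\Big\|_2\to0 .
\]
By \eqref{GN} and \eqref{B2}, it follows that $\|u-\sum_jw_j\|_{p+1}^{p+1}=o(t^{-2})$. Moreover, $\sum_j\|\nabla w_j\|_2^2\le\|\nabla u\|_2^2+O(|t|^{-1})$. Therefore
\[
t^2\sum_jE(w_j)\le t^2E(u)+o(1)=o(1).
\]
On the other hand, \eqref{GN} gives $t^2E(w_j)\ge-o(1)$. Hence $t^2E(w_j)\to0$ for each $j$.

The second condition in \eqref{B2} and H\"older's inequality give $\|w_j\|_{p+1}^{p+1}\gtrsim t^{-2}$, so that $\|\nabla w_j\|_2\sim|t|^{-1}$. By Lemma~\ref{cpt}, $w_j$ differs by $o(1)$ in $L^2$ from a translated and phase-rotated copy of $Q$ at a scale comparable to $|t|$. By \eqref{B2} again, its center is $q_j+O(|t|)$.

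We now apply $\cC$ and write
\[
\tfrac{|x|^2}{4s}=\tfrac12q_j\cdot x-\tfrac14|q_j|^2s+\tfrac{|x-q_js|^2}{4s}.
\]
The last term changes the $j$th bubble by $O(1/s)$ in $L^2$. We obtain parameters $g_j^0(s)$, not necessarily continuous, that obey \eqref{par} and $\|v-Z-\sum_jg_j^0Q\|_2\to0$.

\textbf{Step 2.} By Step 1 and \eqref{Z}, $(g_j^0)^{-1}v\to Q$ in $e^{c_*|y|}L^2$. Consider the map
\[
(g,k)\mapsto\big(\ip k{g\phi}-\ip Q\phi\big)_{\phi\in\Phi_0}
\]
near $(\mathrm{id},Q)$. Its Jacobian in $g$ at that point is diagonal and invertible, by \eqref{pair} and parity. The implicit function theorem yields a unique $g_j(s)$ such that $(g_j^0)^{-1}g_j$ lies in a fixed neighborhood of the identity and
\begin{equation}\label{orth}
\eps_j:=g_j^{-1}v-Q\perp\Phi_0 .
\end{equation}
Moreover, $(g_j^0)^{-1}g_j\to\mathrm{id}$. Thus \eqref{par} holds and $\delta\to0$.

If $s'$ is close enough to $s$, then $g_j(s')Q$ and $g_j^0(s)Q$ are close in $L^2$, because both approximate $(v-Z)(s)$ on the ball $B_j$ of Lemma~\ref{glue}. So $g_j(s')$, with its phase taken modulo $2\pi$, lies in the uniqueness neighborhood attached to $s$. Since $\ip{v(s)}{g\phi}$ is $C^1$ in $(s,g)$, the curve $g_j$ is $C^1$.

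\textbf{Step 3.} Let $U_j=g_jQ$. Both $U_j$ and $\cD\cdot\cD U_j$ are $O(e^{-c|x-q_js|})$. By \eqref{Z},
\begin{align*}
\|\cD v\|_2^2&=\sum_j\|\cD U_j\|_2^2+\|\cD(Z+\eta)\|_2^2+O(\delta+\theta),\\
\|v\|_{p+1}^{p+1}&\le\sum_j\|U_j\|_{p+1}^{p+1}+C\big(\delta+s^{-2}+\|\eta\|_{p+1}^{p+1}\big).
\end{align*}
By \eqref{GN}, $E_s(U_j)\ge0$ and $\|\eta\|_{p+1}^{p+1}\lesssim\delta^{4/d}\|\cD\eta\|_2^2$. By \eqref{Es}, $E_s(v)$ and $\|\cD Z\|_2^2$ are $O(s^{-2})$. Combining these facts gives \eqref{energy}.
\end{proof}

Note that $\eps_j$ contains the background and the other bubbles, so it solves \eqref{eps} exactly. Until the end of Section~\ref{S:4} we use the notation
\begin{gather*}
\kappa=\|\eta\|_X+\theta,\qquad G=(\delta+s^{-2})^{\frac12},\qquad\eta_j=g_j^{-1}\eta,\\
a_j=\ip{\eps_j}Q,\qquad b_j=\ip{\eps_j}{-i\Lambda Q},\qquad m_j=m(\eps_j).
\end{gather*}
We omit the index $j$ in formulas that concern a single bubble. By \eqref{energy}, \eqref{Z} and \eqref{Es},
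\begin{equation}\label{kap}
\delta+\theta\le\kappa\lesssim G\to0,\qquad\|\eps_j-\eta_j\|_\loc\lesssim\theta,\qquad\|\eps_j\|_\loc\lesssim\kappa .
\end{equation}

\begin{lemma}[Modulation]\label{mod}
Let $c_Q=4/\|yQ\|_2^2$. For each bubble,
\begin{gather}
|\mu_1-c_Qb|+|\mu_2|+|\mu_3|+|\mu_4|\lesssim\kappa^2,\label{mu}\\
|a'|+|\lambda^2b'+2a|\lesssim\kappa^2,\qquad|m'|\lesssim\kappa^3 .\label{abm}
\end{gather}
The remainder satisfies
\begin{gather}
(i\partial_s+\Delta)\eta=f(Z)-f(Z+\eta)+F,\qquad\|e^{cr}F\|_2\lesssim\kappa,\label{eta}\\
\|\eta\|_{\mathcal S(J)}\lesssim\min_J(\delta+\theta)\quad\text{if }|J|\le2,\label{etaS}\\
\int_J\kappa^k\,ds\lesssim\int_J(\delta+\theta)^k\,ds\quad\text{if }|J|\ge1\text{ and }k\in\{1,2,3\},\label{avg}\\
2\sum_ja_j+\delta^2=-2\ip Z\eta+O(e^{-cs}).\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
For $\phi\in\Phi_0$, the left side of \eqref{dphi} vanishes. By \eqref{alg} and \eqref{orth}, the term $\ip\eps{Li\phi}$ equals $4b$ for $\phi=|y|^2Q$ and vanishes otherwise. By \eqref{pair}, $\ip{\cM Q}\phi$ is a nonzero multiple of one component of $\mu$; for $\phi=|y|^2Q$ it equals $-\mu_1\|yQ\|_2^2$. The remaining terms are $O(|\mu|\kappa+\kappa^2)$. This proves \eqref{mu}. Since $\ip{\cM Q}Q=\ip{\cM Q}{i\Lambda Q}=0$, the bounds \eqref{abm} follow from \eqref{dphi} and \eqref{dm}.

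The equation in \eqref{eta} holds with
\[
F=\Big[f(Z+\eta)+\sum_jf(U_j)-f(v)\Big]+i\sum_j\lambda_j^{-2}g_j\cM_jQ .
\]
Up to conjugation, each monomial in the bracket contains a factor $U_j(Z+\eta)$ or a factor $U_jU_k$ with $j\ne k$. The bound on $F$ thus follows from \eqref{Z} and \eqref{mu}. Next,
\begin{equation}\label{far}
|f(Z+\eta)-f(Z)|\lesssim s^{-2}|\eta|+|\eta|^p,
\end{equation}
so \eqref{unit} gives \eqref{etaS}. As $p\ge3$, we get \eqref{avg} by cutting $J$ into intervals of length between $1$ and $2$.

Finally, conservation of mass and $\delta\to0$ imply $M(v)=M(Z)+KM(Q)$. Expand $M(\sum_jU_j+Z+\eta)$ and use $a_j=\ip{U_j}{Z+\eta}+O(e^{-cs})$ to obtain \eqref{mass}.
\end{proof}

The same proof shows that \eqref{avg} holds with any power of $s$ inserted as a weight.

\section{Decoupling from the background}\label{S:2}

Proposition~\ref{P2} rests on the following estimate. At distance $\ell$ from the bubbles, it controls the remainder for a time of length $\ell$. The induction on scales is modeled on Dodson's long-time Strichartz estimates \cite{D12}.

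\begin{lemma}\label{ext}
Let $\Omega_\ell=\{(s,x):r(s,x)\ge\ell\}$ for $\ell>2$, and let $\Omega_\ell$ be all of spacetime for $\ell\le2$. If $T$ is large, $1\le\ell\le T$, and $J\subset[T,\infty)$ has length $\ell$, then
\[
\|\eta\|_{L^{p+1}(\Omega_\ell\cap\{s\in J\})}\le C_1G_J,\qquad G_J:=\frac1{|J|}\int_JG\,ds,
\]
with $C_1$ independent of $T$, $\ell$ and $J$.
\end{lemma}

\begin{proof}
For $\ell\le2$ this follows from \eqref{etaS}. Let $\ell>2$ and assume the claim for $\ell/2$. Put $\psi_j=1-\chi(2|x-q_js|/\ell)$ and $\psi=\prod_j\psi_j$. Then $\psi=1$ on $\Omega_\ell$, and $\psi$ is supported in $\Omega_{\ell/2}$. We have
\[
[i\partial_s+\Delta,\psi]\eta=\sum_j\Big(\prod_{k\ne j}\psi_k\Big)\nabla\psi_j\cdot\Big(2\cD+\frac{i(x-q_js)}s\Big)\eta+(\Delta\psi)\eta .
\]
By \eqref{energy}, this is $O(G/\ell)$ in $L^2$. The same bound holds for $\psi F$, by \eqref{eta}, and for $s^{-2}\eta$. Also $\min_J\delta\le G_J$.

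We apply \eqref{Str} to $\psi\eta$, using \eqref{far} and the inductive hypothesis on the two halves of $J$. This gives
\[
\|\psi\eta\|_{L^{p+1}(J\times\R^d)}\le CG_J+C\|\eta\|_{L^{p+1}(\Omega_{\ell/2}\cap\{s\in J\})}^p\le CG_J+C(2C_1G_J)^p .
\]
Since $G\to0$, the induction closes if $C_1\ge2C$ and $T$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The equations for $Z$ and $\eta$ give
\[
\tfrac d{ds}\ip Z\eta=\big\langle Z,\,i\big(|Z+\eta|^{p-1}-|Z|^{p-1}\big)\eta\big\rangle-\ip Z{iF}.
\]
Since $\ip Z\eta\to0$, we deduce from \eqref{Z} and \eqref{eta} that
\begin{equation}\label{Zeta}
|\ip Z\eta(s)|\lesssim\int_s^\infty\Big(\theta\kappa+\tau^{-2}\delta^2+\int|Z||\eta|^p\,dx\Big)d\tau .
\end{equation}
The first two terms are acceptable, by \eqref{avg} and $\theta(\delta+\theta)\lesssim\tau^{-5/4}\delta^2+\tau^{-7}$.

For the last term, let $\ell$ range over the numbers $2^{-k}T\ge1$ with $k\geq0$. Cut $[T,2T]$ into intervals of length $\ell$. Lemma~\ref{ext} and Jensen's inequality give
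\[
\int_T^{2T}\!\!\int1_{\Omega_\ell}|\eta|^{p+1}\,dx\,d\tau\lesssim\ell^{-1}\int_T^{2T}G^{p+1}\,d\tau .
\]
On this time interval, \eqref{Z} gives $|Z|\lesssim T^{-d/2}\sum_\ell(\ell/T)^41_{\Omega_\ell}$. Comparing $|\eta|$ with $T^{-d/4}$, we also have
\[
|\eta|^p\le T^{\frac d4-1}|\eta|^2+T^{\frac d4}|\eta|^{p+1}.
\]
Since $p+1\ge4$, we conclude that
\[
\int_T^{2T}\!\!\int|Z||\eta|^p\,dx\,d\tau\lesssim T^{-1-\frac d4}\int_T^{2T}(\delta^2+G^{p+1})\,d\tau\lesssim T^{-\frac54}\int_T^{2T}(\delta^2+\tau^{-4})\,d\tau .
\]
Summing over $T=s,2s,4s,\dots$ finishes the proof.
\end{proof}

\section{The modulated virial estimate}\label{S:3}

With the background under control, we can run the virial argument.

\begin{proof}[Proof of Proposition~\ref{P3}]
\textbf{Part 1.} Let $\cA$ be given by Lemma~\ref{LA}, with $\nu_0$ to be chosen. Define
\[
\cV_j=2b_j+\ip{\cA\eps_j}{\eps_j}-4C_0a_jb_j,\qquad\cV=\sum_j\lambda_j^2\cV_j .
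\]
The first two terms of $\cV_j$ are a truncation of the virial $\ip{-i\Lambda(Q+\eps_j)}{Q+\eps_j}$. Note that $\cV\to0$. We claim that
\begin{equation}\label{vir}
\cV'\ge\tfrac{c_0}2\delta^2-C\big(\theta^2+\kappa^3+|\ip Z\eta|\big).
\end{equation}

By \eqref{eps}, \eqref{N2} and \eqref{dphi}, each bubble satisfies
\begin{align*}
2\lambda^2b'&=-4a+2\ip\eps{i\cM\Lambda Q}-\ip{W\eps}\eps+O(\kappa^3),\\
\lambda^2\tfrac d{ds}\ip{\cA\eps}\eps&=-2\ip{\cA\eps}{iL\eps}+2\ip\eps{\cA\cM Q}+O(\kappa^3).
\end{align*}
The function
\[
i(\cM\Lambda-\Lambda\cM)Q=i\mu_2\cdot\nabla Q-\mu_3\cdot yQ
\]
is orthogonal to $\eps$. Also, $\lambda^2(ab)'=-2a^2+O(\kappa^3)$ by \eqref{abm}. Hence
\begin{equation}\label{Vj}
\lambda_j^2\cV_j'=-4a_j+2\cQ(\eps_j)+8C_0a_j^2+2\ip{\eps_j}{(\cA+i\Lambda)\cM_jQ}+O(\kappa^3).
\end{equation}

We sum over $j$. By \eqref{mass}, the linear terms add up to $2\delta^2+4\ip Z\eta+O(e^{-cs})$. By \eqref{kap} and \eqref{orth},
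\[
\cQ(\eps_j)=\cQ(\eta_j)+O(\theta\delta+\theta^2),\qquad\sum_{\phi\in\Phi_1}\ip{\eta_j}\phi^2\le2a_j^2+C\theta^2 .
\]
Lemma~\ref{glue} therefore yields
\[
2\delta^2+\sum_j\big(2\cQ(\eps_j)+8C_0a_j^2\big)\ge c_0\delta^2-C(\theta\delta+\theta^2).
\]
By \eqref{mu} and Lemma~\ref{LA}(i), the fourth term in \eqref{Vj} has absolute value at most $C'\nu_0\delta^2+C(\theta\delta+\theta^2+\kappa^3)$, where $C'$ depends only on $Q$. We fix $\nu_0$ so that $KC'\nu_0\le c_0/4$.

It remains to differentiate the weights. By \eqref{mu}, they contribute with a good sign:
\[
(\lambda_j^2)'\cV_j=4c_Qb_j^2+O(\kappa^3)\geq-C\kappa^3 .
\]
This proves \eqref{vir}.

\textbf{Part 2.} We integrate \eqref{vir} and absorb the cubic term, using \eqref{avg} and $\delta\to0$. For $s'\ge s+1$ we get
\begin{equation}\label{vint}
c\int_s^{s'}\kappa^2\,d\tau\le\cV(s')-\cV(s)+C\int_s^{s'}|\ip Z\eta|\,d\tau+Cs^{-8}.
\end{equation}
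Since $\cV$ is bounded, Proposition~\ref{P2} then gives
\[
\int_T^{2T}\delta^2\,d\tau\lesssim1+T\int_T^\infty\tau^{-\frac54}\delta^2\,d\tau .
\]
If the left side is $O(T^\beta)$ for some $\beta\le1$, this inequality improves it to $O(1+T^{\beta-1/4})$. Starting from $\beta=1$, four iterations show that it is bounded. Proposition~\ref{P2} now gives $|\ip Z\eta|\lesssim s^{-5/4}$, and so by \eqref{vint}
\[
Y(s):=\int_s^\infty\kappa^2\,d\tau<\infty .
\]

By Proposition~\ref{P2} and Fubini's theorem, $\int_s^\infty|\ip Z\eta|\,d\tau\lesssim s^{-3}+s^{-1/4}Y(s)$. Letting $s'\to\infty$ in \eqref{vint}, we find
\[
cY(s)\le-\cV(s)+Cs^{-3}.
\]
Together with \eqref{mu}, this shows that
\[
\frac d{ds}\sum_j\lambda_j^4=2c_Q\cV+O(\kappa^2)\le-cY+C(s^{-3}+\kappa^2).
\]
The sum $\sum_j\lambda_j^4$ is positive and $\kappa^2$ is integrable. Hence
\begin{equation}\label{Yint}
\int^\infty Y(s)\,ds<\infty ,
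\end{equation}
and Fubini's theorem gives the proposition.
\end{proof}

\section{Convergence of the parameters}\label{S:4}

We now combine \eqref{Yint} with the corrected masses.

\begin{proof}[Proof of Proposition~\ref{P4}]
Let $\delta_*(s)=\sup_{\tau\ge s}(\delta+\theta)(\tau)$. By \eqref{avg}, $\int_s^\infty\kappa^3\,d\tau\lesssim\delta_*Y$. The quantities $m_j$ and $b_j$ tend to zero, so we may integrate \eqref{abm} from infinity. This gives, in turn,
\begin{equation}\label{mab}
|m_j|\lesssim\delta_*Y,\qquad|a_j|\lesssim(\delta+\theta)^2+\delta_*Y,\qquad|b_j|\lesssim Y+\delta_*\int_s^\infty Y\,d\tau .
\end{equation}
Using $\int|Z||\eta|^p\,dx\lesssim\kappa^3$ in \eqref{Zeta}, we also get
\[
|\ip Z\eta|\lesssim s^{1-n}\delta_*+s^{-1}\delta_*^2+\delta_*Y .
\]

By \eqref{mass} and the definition of $m_j$,
\[
\delta^2+\sum_j\ip{\cK\eps_j}{\eps_j}=-\sum_jm_j-2\ip Z\eta+O(e^{-cs}).
\]
By \eqref{Kco}, Lemma~\ref{glue}, \eqref{orth} and \eqref{kap}, the left side is at least
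\[
c\delta^2-C\sum_j(a_j^2+b_j^2)-C\theta^2 .
\]
We insert the preceding bounds, take the supremum over later times, and use \eqref{Yint}. The result is
\[
\delta_*^2\lesssim Y^2+\delta_*Y+s^{1-n}\delta_*+o(1)\delta_*^2,\qquad\text{so that}\qquad\delta_*\lesssim Y+s^{1-n}.
\]
By \eqref{avg} and the monotonicity of $Y$,
\[
Y(s)\lesssim\int_s^\infty\delta_*^2\,d\tau\lesssim Y(s)\int_s^\infty Y\,d\tau+s^{3-2n}.
\]
The first term on the right is $o(Y(s))$ by \eqref{Yint}. Recalling \eqref{mab}, we conclude that
\[
Y\lesssim s^{3-2n},\qquad\delta_*\lesssim s^{1-n},\qquad|b_j|\lesssim s^{3-2n}.
\]

We can now integrate \eqref{mu}. In view of \eqref{par}, there are $\omega_j>0$ and $\alpha_j\in\R^d$ such that
\[
\xi_j=\tfrac12q_j+O(s^{3-2n}),\qquad\lambda_j=\omega_j+O(s^{4-2n}),\qquad x_j=q_js+\alpha_j+O(s^{4-2n}).
\]
Since $\gamma'=\lambda^{-2}(1+\mu_4)+|\xi|^2+\lambda^{-1}\xi\cdot\mu_2$, we also have
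\[
\gamma_j=\big(\omega_j^{-2}+\tfrac14|q_j|^2\big)s+\mathrm{const}+O(s^{5-2n}).
\]
Thus $\|U_j-R_j\|_2\lesssim s^{5-2n}$ for a suitable $\sigma$. As $n>4$, we have $s^{5-2n}\le s^{1-n}$, and \eqref{fast} follows.
\end{proof}

\section{Rapidly converging solutions}\label{S:5}

It remains to prove Proposition~\ref{P5}. As in \cite{M90}, existence is obtained by solving backward from times tending to infinity.

Fix $\sigma$ and write $R_j=g_j^*(s)Q$. Along the curve $g_j^*$ we have $\lambda=\omega_j$ and $\cM=0$. In this section we use these frames, and we set
\[
w_j=(g_j^*)^{-1}w,\qquad\eps_j=(g_j^*)^{-1}v-Q,\qquad\zeta=v-R_\sigma-Z .
\]

\begin{lemma}\label{lin}
Suppose that $(i\partial_s+\Delta)w+\sum_jf'(R_j)w=F$ on $[s,T_1]$, with $s$ large. Then
\[
\|w(s)\|_2^2\lesssim\|w(T_1)\|_2^2+\sum_j\sum_{\phi\in\Phi}\ip{w_j(s)}\phi^2+\int_s^{T_1}\big(\|F\|_2\|w\|_2+\tau^{-2}\|w\|_2^2\big)\,d\tau .
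\]
\end{lemma}

\begin{proof}
Up to errors of size $O(\|F\|_2\|w\|_2+e^{-cs}\|w\|_2^2)$,
\[
\tfrac d{ds}\|w\|_2^2=2\sum_j\omega_j^{-2}\ip{w_j}{iVw_j},\qquad
\tfrac d{ds}\ip{\cK w_j}{w_j}=-2\omega_j^{-2}\ip{\cK w_j}{iLw_j}.
\]
By \eqref{Kid}, these terms cancel in the derivative of $\|w\|_2^2+\sum_j\ip{\cK w_j}{w_j}$. Now integrate, and apply \eqref{Kco} and Lemma~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P5}]
Let $u$ be an $H^1$ solution. We call $v=\cC u$ \emph{fast} on an interval if $\|v\|_X\lesssim1$ and $\|\zeta\|_2\le As^{1-n}$ there. In Steps 1 and 2, constants may depend on $A$ but not on the interval.

For $\phi\in\Phi$ we define a height $k(\phi)$ by
\[
k(Q)=3,\quad k(i\Lambda Q)=2,\quad k(|y|^2Q)=k(i\partial_lQ)=1,\quad k(i\rho)=k(y_lQ)=0 .
\]
Then $Li\phi$ is either zero or a multiple of an element of $\Phi$ of height $k(\phi)+1$.

\medskip\noindent\textbf{Step 1.} Let $v$ be fast. By \eqref{Z},
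\[
\Big\|f(R_\sigma+Z)-\sum_jf(R_j)-f(Z)\Big\|_2\lesssim\theta,\qquad
\Big\|f'(R_\sigma+Z)-\sum_jf'(R_j)\Big\|_\infty\lesssim s^{-2}.
\]
So $\zeta$ solves the equation in Lemma~\ref{lin} with
\begin{equation}\label{Fz}
\|F\|_2\lesssim\theta+s^{-2}\|\zeta\|_2+\|\zeta\|_X^2 ,
\end{equation}
where the constant does not depend on $A$. By \eqref{unit}, the functions $\|\zeta\|_X$ and $\|\eps_j\|_\loc$ are $O(s^{1-n})$ in $L^3$ of each unit time interval near $s$.

Suppose that the interval is $[T,\infty)$, or that it is $[T,T_1]$ and $\ip{\eps_j(T_1)}\phi=O(e^{-cT_1})$ for all $j$ and $\phi\in\Phi$. We claim that
\begin{equation}\label{null}
|\ip{\eps_j(s)}\phi|\lesssim s^{5-2n-k(\phi)} .
\end{equation}
Integrating \eqref{dm} from the right endpoint gives $|m(\eps_j)|\lesssim s^{2-2n}$. Since also $|\ip{\cK\eps_j}{\eps_j}|\lesssim s^{2-2n}$, the claim holds for $\phi=Q$. The other cases follow by integrating \eqref{dphi} in order of decreasing height; the nonlinear term contributes $O(s^{3-2n})$.

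\medskip\noindent\textbf{Step 2.} Let $v$ and $\tilde v$ be fast on $[T,T_1]$, and suppose that both obey \eqref{null}. Put $w=v-\tilde v$. We claim that, if $T$ is large,
\begin{equation}\label{diff}
\beta:=\sup_{[T,T_1]}\|w\|_2\lesssim e:=T_1^{1-n}.
\end{equation}
At the right endpoint we have $\|w(T_1)\|_2\lesssim e$ and $|\ip{w_j(T_1)}\phi|\lesssim T_1^{-k(\phi)}e$. The function $w$ solves the equation in Lemma~\ref{lin} with
\[
\|F\|_2\lesssim\big(s^{-2}+\|\zeta\|_X+\|\tilde\zeta\|_X\big)\|w\|_X .
\]
By \eqref{unit}, $\|w\|_X$ is $O(\beta)$ in $L^3$ of each unit time interval.

We subtract the identities \eqref{dm} for the two solutions, noting that $\eps_j-\tilde\eps_j=w_j$. This gives
\[
|m(\eps_j)-m(\tilde\eps_j)|\lesssim T_1^{-3}e+s^{3-2n}\beta .
\]
The quadratic parts of the two corrected masses differ by $O(s^{1-n}\beta)$. Hence the bound
\[
|\ip{w_j(s)}\phi|\lesssim T_1^{-k(\phi)}e+s^{4-n-k(\phi)}\beta
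\]
holds for $\phi=Q$. It follows for all $\phi\in\Phi$ by integrating the difference of the identities \eqref{dphi} in order of decreasing height. Here the nonlinear terms contribute $O(s^{2-n}\beta)$, and the last integration uses $n>4$. Lemma~\ref{lin} now yields
\[
\beta^2\lesssim e^2+\big(T^{8-2n}+T^{-1}\big)\beta^2,
\]
which proves \eqref{diff}.

\medskip\noindent\textbf{Step 3.} We prove uniqueness. By Lemma~\ref{grad} and \eqref{Es}, any two $H^1$ solutions satisfying \eqref{fast} have transforms that are fast on some interval $[T,\infty)$. Letting $T_1\to\infty$ in \eqref{diff} shows that they coincide.

\medskip\noindent\textbf{Step 4.} We prove existence. For large $T_1$, let $v^{T_1}=\cC u^{T_1}$ be the solution with
\[
\zeta(T_1)=-\sum_jg_j^*\,\Pi\,(g_j^*)^{-1}Z(T_1).
\]
At time $T_1$ we have $\ip{\eps_j}\phi=O(e^{-cT_1})$ for $\phi\in\Phi$, and $\|\zeta\|_2+\|\cD\zeta\|_2\lesssim\theta$. By \eqref{Z}, at the same time
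\[
E_{s}(v^{T_1})=\sum_jE_{s}(R_j)+E_{s}(Z)+O(\theta).
\]
By \eqref{Es}, the energy $E(u^{T_1})=\sum_jE(S_j)+E(z)+o(1)$ is bounded uniformly in $T_1$. Lemma~\ref{grad} shows that, as long as $\|\zeta\|_2$ stays small, the solution continues backward with $\|\cD v^{T_1}\|_2+\|v^{T_1}\|_X\lesssim1$.

Suppose that $\|\zeta\|_2\le As^{1-n}$ on $[T',T_1]$, where $T'\ge T$. By \eqref{null}, $|\ip{\zeta_j}\phi|\le C\theta+C_As^{5-2n}$. Lemma~\ref{lin} and \eqref{Fz} then give
\[
\|\zeta(s)\|_2^2\le CAs^{2-2n}+C_A\big(s^{1-2n}+s^{4-3n}+s^{10-4n}\big),
\]
with $C$ independent of $A$. We choose $A$ large and then $T$ large. Since $n>4$, the right side is at most $\frac14A^2s^{2-2n}$. By continuity, $v^{T_1}$ is fast on $[T,T_1]$, uniformly in $T_1$.

By Steps 1 and 2, $v^{T_1}$ converges in $C_{\mathrm{loc}}([T,\infty);L^2)$ as $T_1\to\infty$. The limit is $\cC u$, where $u$ solves \eqref{NLS}, is locally bounded in $H^1$, and satisfies \eqref{fast}. By uniqueness for the Cauchy problem in $L^\infty_tH^1_x$ \cite{Caz}, $u$ is an $H^1$ solution.
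\end{proof}

\appendix
\section{Construction of the quadratic forms}\label{App}

The first construction truncates the virial operator in space and in frequency. Related truncations appear in \cite{D23,KMM}.

\begin{proof}[Proof of Lemma~\ref{LA}]
We choose $\nu>0$ small and then $B$ large depending on $\nu$. Set
\begin{gather*}
\psi(y)=\chi\Big(\frac{\log|y|}{\log B}\Big),\qquad\Theta=y\psi,\qquad\Lambda_\Theta=\Theta\cdot\nabla+\tfrac12\operatorname{div}\Theta,\\
\sI=(1-\nu^2\Delta)^{-\frac12},\qquad\cA=-i\,\sI\Lambda_\Theta\sI .
\end{gather*}
The field $\Theta$ has compact support. The operator $\sI$ maps $L^2$ to $H^1$, and its kernel decays exponentially away from the origin, together with its gradient. So $\cA$ is localized. Property (i) holds because $|\Theta|\le|y|$, $|\operatorname{div}\Theta|\lesssim1$, $\Theta=y$ for $|y|\le B$, and $\jy(\sI k-k)\to0$ in $H^1$ as $\nu\to0$ for $k\in\cZ$.

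Let $w=\sI h$. Then $-\ip{\cA h}{iLh}=\ip{\Lambda_\Theta w}{Lw-[\sI,V]h}$. Integrating by parts,
\begin{align*}
\cQ(h)={}&\operatorname{Re}\sum_{k,l}\int\partial_k\Theta_l\,\partial_lw\,\partial_k\bar w-\tfrac14\int(\Delta\operatorname{div}\Theta)|w|^2\\
&+\tfrac12\ip{(\Theta\cdot\nabla V)w}w-\tfrac12\ip{Wh}h-\ip{\Lambda_\Theta w}{[\sI,V]h}.
\end{align*}
In particular, $|\cQ(h)|\lesssim_{\nu,B}\|e^{-c|y|}h\|_2^2$.

For the lower bound, put $\Gamma^2=\int\psi|\nabla w|^2$. We have $\|w\|_2\le\|h\|_2$ and $\|\nabla w\|_2\le\nu^{-1}\|h\|_2$. The following estimates hold with constants independent of $\nu$ and $B$:
\begin{gather*}
|\partial_k\Theta_l-\psi\delta_{kl}|+|\Delta\operatorname{div}\Theta|\lesssim(\log B)^{-1},\qquad\|\jy^{-1}\nabla w\|_2\le\Gamma+\|h\|_2,\\
\|\jy^2[\sI,V]h\|_2\lesssim\nu\|h\|_2,\qquad\|\jy^{-1}(h-w)\|_2\lesssim\nu\|\jy^{-1}\nabla w\|_2 .
\end{gather*}
The first two are immediate once $B\ge1/\nu$. The third follows from Young's inequality and the bound
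\[
\jy^2|V(y)-V(y')|\lesssim|y-y'|\langle y-y'\rangle^2 .
\]
For the fourth, write
\[
\hat h-\hat w=\nu\,\frac{\nu\xi}{1+\sqrt{1+\nu^2|\xi|^2}}\cdot\xi\hat w .
\]
The fraction is uniformly bounded in $W^{1,\infty}_\xi$, so it acts boundedly on $H^{-1}_\xi$.

These estimates and $W=2V+y\cdot\nabla V$ give, for $B$ large,
\[
\cQ(h)\ge\Gamma^2-\ip{Vw}w-C\nu\big(\Gamma^2+\|h\|_2^2\big).
\]
Now apply \eqref{coer} to $\chi(2|y|/B)w$, which is supported where $\psi=1$. Its inner product with $\phi\in\Phi_1$ is $\ip h\phi+O(\nu\|h\|_2)$. We obtain
\[
\ip{Vw}w\le(1-c_1+C\nu)\big(\Gamma^2+\|h\|_2^2\big)+C\sum_{\phi\in\Phi_1}\ip h\phi^2 .
\]
For small $\nu$, this proves (ii) with $c_0=c_1/2$.
\end{proof}

The second form is the classical number of quanta of a positive quadratic Hamiltonian; see for instance \cite{Der}. We use a resolvent formula for it, which shows that it differs from the $L^2$ norm by a localized term.

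\begin{proof}[Proof of Lemma~\ref{LK}]
By \eqref{coer}, for large $C$ the operator
\[
\tilde L=L+C\sum_{\phi\in\Phi}\ip\cdot\phi\,\phi=:1-\Delta-\tilde V
\]
satisfies $\ip{\tilde Lh}h\sim\|h\|_{H^1}^2$. It agrees with $L$ on $\Phi^\perp$, and $e^{c\jy}\tilde Ve^{c\jy}$ is bounded on $L^2$. For $\tau\in\R$, the Lax--Milgram lemma provides inverses
\[
\sR_\tau=(\tilde L+i\tau)^{-1},\qquad\sR^0_\tau=(1-\Delta+i\tau)^{-1},
\]
which are uniformly bounded from $L^2$ to $H^1$. They satisfy $\sR_\tau^*=\sR_{-\tau}$ and
\begin{equation}\label{res}
\sR^0_\tau=(1-\sR^0_\tau\tilde V)\sR_\tau,\qquad
\sR_\tau-\sR_\tau^0=\sR_\tau^0(\tilde V+\tilde V\sR_\tau\tilde V)\sR^0_\tau .
\end{equation}
Conjugation by $e^{\pm c\jy}$ changes $-\Delta$ by a first-order operator of size $O(c)$. For small $c$, a Neumann series gives
\[
\|e^{\pm c\jy}\sR_\tau^0e^{\mp c\jy}\|_{L^2\to H^k}\lesssim\langle\tau\rangle^{\frac k2-1},\qquad k=0,1 .
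\]
Hence $\|e^{c\jy}(\sR_\tau-\sR^0_\tau)e^{c\jy}\|_{L^2\to H^1}\lesssim\langle\tau\rangle^{-3/2}$. By Plancherel's theorem, $\frac1\pi\int_{-T}^T\sR^0_\tau\,d\tau\to1$ strongly as $T\to\infty$. Therefore the formula
\[
\ip{(1+\tilde\cK)h}k=\lim_{T\to\infty}\frac1\pi\int_{-T}^T\ip{\sR_\tau ih}{ik}\,d\tau
\]
defines a localized operator $\tilde\cK$.

By \eqref{res},
\[
\ip{\sR_\tau k}k=\ip{\tilde L\sR_\tau k}{\sR_\tau k}\gtrsim\|\sR_\tau k\|_{H^1}^2\gtrsim\|\sR^0_\tau k\|_{H^1}^2=\ip{\sR^0_\tau k}k .
\]
Integrating in $\tau$ gives $\ip{(1+\tilde\cK)h}h\gtrsim\|h\|_2^2$. Next, for $h\in H^2$,
\[
\ip{\sR_\tau ih}{\tilde Lh}=\ip{ih-i\tau\sR_\tau ih}h=\tau\ip{\sR_\tau ih}{ih},
\]
which is odd in $\tau$. Thus $\ip{(1+\tilde\cK)h}{i\tilde Lh}=0$.

Finally, define $\cK$ by $1+\cK=P^*(1+\tilde\cK)P$. The operator $\Pi=1-P$ has finite rank and is built from exponentially decaying functions, so $\cK$ is localized. Clearly $\cK=-1$ on $\cZ$. The bound \eqref{Kco} follows from $\|\Pi h\|_2\lesssim\sum_{\phi\in\Phi}|\ip h\phi|$. Since $P$ commutes with $iL$,
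\[
\ip{(1+\cK)h}{iLh}=\ip{(1+\tilde\cK)Ph}{i\tilde LPh}=0 .
\]
As $\ip h{iLh}=-\ip h{iVh}$, this is \eqref{Kid} for $h\in H^2$. By density it extends to $H^1$, also with polynomial weights.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMZ} A. H. Ardila, Z. Ma, J. Murphy and J. Zheng, \emph{Threshold dynamics for the 4d mass-energy double critical NLS}, arXiv preprint, May 2026.

\bibitem{BW} J. Bourgain and W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997).

\bibitem{CSZ} D. Cao, Y. Su and D. Zhang, \emph{On uniqueness of multi-bubble blow-up solutions and multi-solitons to $L^2$-critical nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2105.14554.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

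\bibitem{CF} R. C\^ote and X. Friederich, \emph{On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{46} (2021).

\bibitem{Der} J. Derezi\'nski, \emph{Bosonic quadratic Hamiltonians}, J. Math. Phys. \textbf{58} (2017).

\bibitem{D12} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{D23} B. Dodson, \emph{A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton}, Ann. PDE \textbf{9} (2023).

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. \textbf{18} (2009).

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005).

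\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. \textbf{105} (1989).

\bibitem{MMMZ} Z. Ma, C. Miao, J. Murphy and J. Zheng, \emph{Dynamics of subcritical threshold solutions for the 4d energy-critical NLS}, arXiv:2508.02608.

\bibitem{M90} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990).

\bibitem{M93} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. \textbf{69} (1993).

\bibitem{MR} F. Merle and P. Rapha\"el, \emph{Profiles and quantization of the blow up mass for critical nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{253} (2005).

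\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel, \emph{The instability of Bourgain--Wang solutions for the $L^2$ critical NLS}, Amer. J. Math. \textbf{135} (2013).

\bibitem{RSZ} M. R\"ockner, Y. Su and D. Zhang, \emph{Multi-bubble Bourgain--Wang solutions to nonlinear Schr\"odinger equation}, arXiv:2110.04107.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem{SS} C. Sulem and P.-L. Sulem, \emph{The Nonlinear Schr\"odinger Equation: Self-Focusing and Wave Collapse}, Springer, 1999.

\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983).

\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985).

\end{thebibliography}
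\end{document}
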